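\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Infinitely many gaps in the essential spectrum of a cylindrical
waveguide with small periodic caverns.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One arbitrarily small cavern per period can open infinitely many gaps in the
spectrum of the Dirichlet Laplacian in a cylinder. The cross-section is
arbitrary, and the same cavern works for all periods, short ones included. In
particular, the Bethe--Sommerfeld property fails for such waveguides. At
bounded energies, the gaps of order $h^{3}$ opened by a cavern of size $h$ and
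of any shape are determined for every period, with a remainder of sharp order.
\end{abstract}

\section{Spectra of cylindrical and periodic waveguides}

\subsection{The cylindrical waveguide.}

Let $\omega\subset\R^{2}$ be a bounded domain with smooth boundary. Points of
the cylinder $\Omega=\omega\times\R$ are written as $x=(y,z)$. We denote by
\[
0<M_{1}<M_{2}\leq M_{3}\leq\dots
\]
the Dirichlet eigenvalues of $-\Delta_{y}$ in $\omega$ and by $V_{j}$ the
corresponding real orthonormal eigenfunctions. At an energy $\lambda$, each
$M_{j}\leq\lambda$ gives the waves
\begin{equation}
V_{j}(y)e^{\pm ik_{j}z},\qquad k_{j}=k_{j}(\lambda)=\sqrt{\lambda-M_{j}},
\label{waves}
\end{equation}
and the spectrum of the Dirichlet Laplacian in $\Omega$ is the ray
$[M_{1},+\infty)$.

\subsection{The periodic waveguide and its bands.}

Remove from $\Omega$ a compact set $F\subset\overline{\omega}\times(-T/2,T/2)$
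together with its translates by the multiples of a period $T>0$ along the axis.
In the remaining open set $\Pi$ we consider the Dirichlet Laplacian, defined by
the form $\|\nabla u\|^{2}$ on $H_{0}^{1}(\Pi)$. Here and below $\|\cdot\|$ and
$(\cdot,\cdot)$ refer to $L^{2}$. The same form, taken over one periodicity
cell under the condition $u(y,z+T)=e^{i\eta T}u(y,z)$, has eigenvalues
$\Lambda_{1}(\eta)\leq\Lambda_{2}(\eta)\leq\dots$, which are continuous and
$2\pi/T$-periodic in $\eta\in\R$. By Floquet theory (see \cite{Ku}), the
spectrum in $\Pi$ is purely essential and is the union of the bands
\[
\Upsilon_{p}=\{\Lambda_{p}(\eta):\eta\in\R\},\qquad p\in\N.
\]
A gap is a nonempty interval $(\max\Upsilon_{p},\min\Upsilon_{p+1})$.

\subsection{Gaps in the essential spectrum.}

Cardone, Nazarov and Perugia \cite{CNP} proved that caverns of a small size $h$
open a gap after the first band provided that the period is long,
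\begin{equation}
T>\pi(M_{2}-M_{1})^{-1/2}. \label{long}
\end{equation}
They found its length, of order $h^{3}$, up to $O(h^{7/2})$, and showed that
this gap is absent when the opposite strict inequality holds; see also
\cite{N1}. Other splittings of band edges were studied by Nazarov \cite{N2} for
small voids, and by Borisov and Pankrashkin \cite{BP} for regular
perturbations, at energies where one or two modes propagate. Any finite number
of gaps can be produced by suitable periodicity cells \cite{N3} or, under the
Neumann condition, by small resonators \cite{KK}.

Infinitely many gaps are ruled out in several related problems. The
Bethe--Sommerfeld conjecture, that the number of gaps is finite, was proved by
Parnovski \cite{P} for smooth periodic potentials in $\R^{d}$, $d\geq2$. For
bounded perturbations in a strip with a short period, see Borisov \cite{B}. In
the opposite direction, Nazarov and Taskinen \cite{NT} obtained infinitely many
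gaps for elastic and piezoelectric waveguides made of beads threaded on a
spoke. Recently Ammari, Gao and Qiu \cite{AGQ} obtained them for planar
divergence-form operators with measurable coefficients, by surrounding each
cell with thin impenetrable layers. Our scheme of adding one gap at a time
resembles theirs, but a small cavern leaves almost the whole cross-section
open, so no such layer is available.

The main result of this paper, Theorem \ref{main}, states that a small cavern
can nevertheless open infinitely many gaps, with no assumption like
\eqref{long}. The reason is a count. At energy $\lambda$ only $O(\lambda)$
modes propagate, while a fixed small ball has room for $c\lambda^{3/2}$
resonators. We show that each resonator can be made to stop one channel. Total
reflection by a resonance was known when a single mode propagates; see Chesnel
and Nazarov \cite{CN}.

Theorem \ref{asym} treats bounded energies and an arbitrary shape. In the
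regimes with one or two modes its leading terms are those of \cite{CNP} or
counterparts of those in \cite{N2,BP}. It adds arbitrary periods and numbers of
modes, the thresholds, the completeness of the list of gaps, and the sharp
remainder $O(h^{4})$.

\section{Opening gaps in the perturbed periodic waveguide}

\subsection{The singular perturbation of the cylinder.}

We use the geometry of \cite{CNP}. Fix $\cO'\in\partial\omega$ and put
$\cO=(\cO',0)$. Near $\cO'$, let $n$ be the signed distance to $\partial\omega$,
negative inside, and let $s$ be the arc length counted from $\cO'$. Let $h_{0}$
be such that these coordinates are defined for $|(n,s)|\leq 2h_{0}$. A
\emph{cavern} is a compact set $\theta\subset\{\xi\in\R^{3}:\xi_{1}\leq0,\
|\xi|<1\}$ with nonempty interior. For $0<h<h_{0}$ and $T>2h$ we set
\[
\theta^{h}=\{x:\ \xi=h^{-1}(n,s,z)\in\theta\},\qquad
\Pi_{T}^{h}=\Omega\setminus\bigcup\nolimits_{j\in\Z}(\theta^{h}+jTe_{3}).
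\]
The band functions and bands of $\Pi_{T}^{h}$ are denoted by $\Lambda_{p}^{h}$
and $\Upsilon_{p}^{h}$. The superscript $0$ refers to $\Omega$.

Let $W$ minimize the Dirichlet integral over $\R_{-}^{3}=\{\xi_{1}<0\}$ among
the decaying functions that vanish for $\xi_{1}=0$ and equal $\xi_{1}$ on
$\theta$ in the Sobolev sense. The minimum $P_{\theta}>0$ is the polarization
coefficient of \cite{CNP}. We choose the signs of the $V_{j}$ so that
\[
c_{j}:=(P_{\theta}/T)^{1/2}\,\partial_{n}V_{j}(\cO')\geq0.
\]
By Hopf's lemma, $c_{1}>0$.

\subsection{Resonances of the straight cylinder.}

The numbers $\Lambda_{p}^{0}(\eta)$ are the values of the branches
\begin{equation}
M_{j}+(\eta+2\pi l/T)^{2},\qquad j\in\N,\ l\in\Z, \label{branches}
\end{equation}
with the eigenfunctions $T^{-1/2}V_{j}(y)e^{i(\eta+2\pi l/T)z}$. Let
$\lambda>M_{1}$ and $N=\#\{j:M_{j}<\lambda\}$. We call $\lambda$
\emph{resonant} if the families $(e^{iTk_{j}})_{j\leq N}$ and
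$(e^{-iTk_{j}})_{j\leq N}$ coincide, with multiplicities. Equivalently, there
is an involution $j\mapsto j'$ of $\{1,\dots,N\}$ such that
\begin{equation}
T(k_{j}+k_{j'})\in2\pi\Z. \label{pairs}
\end{equation}
In this case $p(\lambda)=\pi^{-1}T\sum_{j\leq N}k_{j}$ is an integer.

A resonant $\lambda$ is called \emph{simple} if the numbers $e^{iTk_{j}}$ with
$M_{j}\leq\lambda$ are all different. The involution is then unique, and we put
\begin{equation}
\alpha_{-}=\max_{j\leq N}
\frac{(c_{j}\sqrt{k_{j'}}-c_{j'}\sqrt{k_{j}})^{2}}{k_{j}+k_{j'}},\qquad
\alpha_{+}=\min_{j\leq N}
\frac{(c_{j}\sqrt{k_{j'}}+c_{j'}\sqrt{k_{j}})^{2}}{k_{j}+k_{j'}}.
\label{alpha}
\end{equation}
If $\lambda=M_{N+1}$, the number $c_{N+1}^{2}$ is added to those under the
minimum.

\subsection{The result on asymptotics.}

The next theorem is proved in \S\ref{sect4}.

\begin{theorem}\label{asym}
Fix a cavern $\theta$ and a period $T>0$, and let $h\to+0$.
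\begin{enumerate}
\item[(i)] For every $E$ and all sufficiently small $h$, each gap whose lower
endpoint is below $E$ lies between $\Upsilon_{p}^{h}$ and $\Upsilon_{p+1}^{h}$,
where $p=p(\lambda)$ for some resonant $\lambda<E$.

\item[(ii)] If $\lambda$ is a simple resonant value and $p=p(\lambda)$, then
\begin{equation}
\max\Upsilon_{p}^{h}=\lambda+\alpha_{-}h^{3}+O(h^{4}),\qquad
\min\Upsilon_{p+1}^{h}=\lambda+\alpha_{+}h^{3}+O(h^{4}). \label{edges}
\end{equation}
Thus a gap opens if $\alpha_{-}<\alpha_{+}$ and does not open if
$\alpha_{-}>\alpha_{+}$.

\item[(iii)] If $\lambda$ is resonant but not simple and $p=p(\lambda)$, then
$\min\Upsilon_{p+1}^{h}-\max\Upsilon_{p}^{h}\leq Ch^{5}$.

\item[(iv)] For $T$ outside a countable set depending only on $\omega$, all
resonant values are simple. They are, with $m\in\N$,
\begin{itemize}
\item the numbers $M_{1}+(\pi m/T)^{2}<M_{2}$, for which
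$\alpha_{+}-\alpha_{-}=2c_{1}^{2}$;
\item the roots $\lambda\in(M_{2},M_{3})$ of $k_{1}+k_{2}=2\pi m/T$, for which
$\alpha_{+}-\alpha_{-}=4c_{1}c_{2}\sqrt{k_{1}k_{2}}/(k_{1}+k_{2})$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem of \cite{CNP} is the case $\lambda=M_{1}+\pi^{2}/T^{2}<M_{2}$ of
(ii), now with the remainder $O(h^{4})$. This order cannot be improved. Indeed,
the constant in the remainder is uniform in $\cO'$, and shifting $\theta$ by
$s_{0}$ along the $\xi_{2}$-axis amounts to moving $\cO'$ by $hs_{0}$. (The
normalization $|\xi|<1$ plays no role here.) The shift changes the length of
the gap by $2h^{4}s_{0}\,\partial_{s}(c_{1}^{2})+O(h^{4})$, with a constant
independent of $s_{0}$. The first term dominates when $s_{0}$ is large and
$\partial_{s}\partial_{n}V_{1}(\cO')\neq0$.

If $T$ is as in (iv) and $c_{2}\neq0$, then a gap persists at bounded energies
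as $h\to+0$ if and only if
\[
T>\min\Big\{\frac{\pi}{\sqrt{M_{2}-M_{1}}},\
\frac{2\pi}{\sqrt{M_{3}-M_{1}}+\sqrt{M_{3}-M_{2}}}\Big\}.
\]
The second entry appears as a sufficient condition in \cite[Remark 2.2]{BP}.
When $\alpha_{-}=\alpha_{+}$, and in case (iii), the theorem only bounds the
length of a possible gap.
\end{remark}

It is natural to expect that, for small $h$, the list in (iv) exhausts the gaps
on the whole semi-axis. We now show that this is false.

\subsection{Caverns acting as mirrors.}

Fix $h$ and consider the slab $S=\omega\times(-h,h)$ with the ends
$\Sigma=\omega\times\{\pm h\}$. Given $E>0$ and $\kappa>0$, let
$J=\#\{j:M_{j}\leq E+1\}$ and
\begin{equation}
a(u)=\int_{S}|\nabla u|^{2}dx-\kappa\tau(u),\qquad
\tau(u)=\sum_{j\leq J}\sum_{\pm}\Big|\int_{\omega}u(y,\pm h)V_{j}(y)\,dy\Big|^{2}.
\label{form}
\end{equation}
For a compact set $F\subset S$, let $H(F)$ be the closure in $H^{1}(S)$ of the
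functions that vanish near $F$ and on the lateral side of $S$. The \emph{Robin
eigenvalues} $\mu_{1}^{R}\leq\mu_{2}^{R}\leq\dots$ are those of $a$ on $H(F)$.
The \emph{Dirichlet eigenvalues} $\mu_{i}^{D}\geq\mu_{i}^{R}$ are those of $a$
on the subspace of functions vanishing on $\Sigma$. We say that $F$ is a
\emph{mirror} at the energy $\lambda$ if, with $\mu_{0}^{D}=-\infty$,
\begin{equation}
\mu_{i}^{D}<\lambda<\mu_{i+1}^{R}\quad\text{for some }i\geq0. \label{mirror}
\end{equation}

\begin{lemma}\label{bracket}
For every $E>0$ and every segment $\mathcal{I}\subset(0,+\infty)$ there are
$\kappa>0$ and nonempty open intervals $I_{1},I_{2}\subset(E,E+1)$ with the
following property. If $\theta^{h}\subset S$ is a mirror at
$\lambda_{1}\in I_{1}$ and at $\lambda_{2}\in I_{2}$, then, for each $T$ with
$T-2h\in\mathcal{I}$, at least one of $\lambda_{1},\lambda_{2}$ lies outside
the spectrum of $\Pi_{T}^{h}$.
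\end{lemma}

\begin{proof}
The periodicity cell consists of $S\setminus\theta^{h}$ and a straight piece of
length $L=T-2h$. The Dirichlet spectrum of this piece is
$\sigma_{L}=\{M_{j}+(\pi l/L)^{2}:j,l\in\N\}$. Take any
$\lambda_{1}^{0}\in(E,E+1)$. It belongs to $\sigma_{L}$ for only finitely many
$L\in\mathcal{I}$, and we take $\lambda_{2}^{0}\in(E,E+1)$ outside these
finitely many spectra. By compactness there is $\delta>0$ such that, for every
$L\in\mathcal{I}$, one of $\lambda_{1}^{0},\lambda_{2}^{0}$ is at distance at
least $3\delta$ from $\sigma_{L}$. Let $I_{\nu}$ be the $\delta$-neighbourhood
of $\lambda_{\nu}^{0}$ in $(E,E+1)$, $\nu=1,2$.

On the straight piece consider the form $\|\nabla u\|^{2}+\kappa\tau(u)$, where
$\tau$ is taken on the two ends of the piece. The variables separate. The modes
$j>J$ give eigenvalues above $E+1$. For $j\leq J$ we get $M_{j}$ plus the
$l$-th Robin eigenvalue of the interval $(0,L)$. As $\kappa\to+\infty$ the
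latter increases to $(\pi l/L)^{2}$, uniformly in $L\in\mathcal{I}$. Hence, for
a large $\kappa$ and each $L\in\mathcal{I}$, there is $\nu\in\{1,2\}$ such that
the Robin and Dirichlet problems on the piece have the same number $i'$ of
eigenvalues below $\lambda_{\nu}$, and none equal to $\lambda_{\nu}$.

For a quasi-periodic function, the term $-\kappa\tau$ on $S$ cancels the term
$+\kappa\tau$ on the straight piece. So the band functions are bounded from
below by the eigenvalues of the direct sum of the two Robin problems. They are
bounded from above by those of the direct sum of the two Dirichlet problems.
With \eqref{mirror} this gives
$\Lambda_{i+i'}^{h}(\eta)<\lambda_{\nu}<\Lambda_{i+i'+1}^{h}(\eta)$ for all
$\eta$, the first inequality being void if $i+i'=0$.
\end{proof}

The central fact is that any obstacle becomes a mirror after an addition of
arbitrarily small diameter. It is proved in \S\ref{sect3}.

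\begin{theorem}\label{mirrors}
Let $F\subset S$ be a compact set such that $S\setminus F$ is a Lipschitz
domain, and let $B\subset S\setminus F$ be an open ball. For all sufficiently
large $E$ the following holds. Whatever $\kappa>0$ and nonempty open intervals
$I_{1},I_{2}\subset(E,E+1)$ are given, there is a finite union $F'\subset B$ of
disjoint closed balls such that $F\cup F'$ is a mirror at some
$\lambda_{1}\in I_{1}$ and at some $\lambda_{2}\in I_{2}$.
\end{theorem}

\subsection{Detecting infinitely many gaps.}

\begin{theorem}\label{main}
Let $\omega$ be any smooth cross-section, $\mathcal{B}$ any open ball in
$\{\xi_{1}<0,\ |\xi|<1\}$, and $\mathcal{E}\subset(0,h_{0})$ any countable set.
There exist a cavern $\theta\subset\mathcal{B}$ and a dense $G_{\delta}$ set
$\mathcal{G}\subset(0,h_{0})$ containing $\mathcal{E}$ such that, for every
$h\in\mathcal{G}$ and every period $T>2h$, the waveguide $\Pi_{T}^{h}$ is
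connected and its essential spectrum has infinitely many gaps.

The cavern consists of a point and a sequence of disjoint smooth bodies,
diffeomorphic to closed balls, which shrink to that point.
\end{theorem}

\begin{proof}
We may assume that $\mathcal{E}$ is dense. Let the sequence
$h_{1},h_{2},\dots$ take every value in $\mathcal{E}$ infinitely many times.
Let $\xi_{*}$ be the centre of $\mathcal{B}$, and put
$\mathcal{B}_{0}=\mathcal{B}$ and $\theta_{0}=\varnothing$.

Suppose that a finite union $\theta_{m-1}$ of disjoint smooth bodies and a ball
$\mathcal{B}_{m-1}$, centred at $\xi_{*}$ and disjoint from $\theta_{m-1}$,
have been chosen. Put $h=h_{m}$ and $F=\theta_{m-1}^{h}$. Take a ball $B$ in
the image of $\mathcal{B}_{m-1}\setminus\{\xi_{*}\}$ under $\xi\mapsto x$, and
take $E>m$ large enough for Theorem \ref{mirrors}. Lemma \ref{bracket} with
$\mathcal{I}=[1/m,m+1]$ provides $\kappa,I_{1},I_{2}$. Theorem \ref{mirrors}
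then provides $F'$, which we take nonempty (a sufficiently small extra ball
does not affect \eqref{mirror}). Define $\theta_{m}$ by
$\theta_{m}^{h}=F\cup F'$.

A point has zero capacity. Hence there is a ball
$\mathcal{B}_{m}\subset\mathcal{B}_{m-1}$, centred at $\xi_{*}$, of radius less
than $1/m$ and with closure disjoint from $\theta_{m}$, such that the left
inequalities in \eqref{mirror} at $\lambda_{1}$ and $\lambda_{2}$ survive when
$\theta_{m}$ is replaced by $\theta_{m}\cup\overline{\mathcal{B}}_{m}$. This
completes the step.

The set $\theta=\{\xi_{*}\}\cup\bigcup_{m}\theta_{m}$ is compact, and
\[
\theta_{m}\subset\theta\subset\theta_{m}\cup\overline{\mathcal{B}}_{m}
\quad\text{for all }m.
\]
Any two points outside $\theta$ lie outside
$\theta_{m}\cup\overline{\mathcal{B}}_{m}$ for large $m$, so $\Pi_{T}^{h}$ is
connected. Eigenvalues increase with the obstacle. Therefore $\theta^{h_{m}}$
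is a mirror at both energies of step $m$.

Let $\mathcal{G}_{m}$ be the set of all $h$ such that, whenever
$T-2h\in[1/m,m+1]$, the spectrum of $\Pi_{T}^{h}$ does not contain the ray
$(m,+\infty)$. These sets decrease with $m$, and $h_{m}\in\mathcal{G}_{m}$ by
Lemma \ref{bracket}. Thus each of them contains $\mathcal{E}$.

Each $\mathcal{G}_{m}$ is open. Indeed, the cells with nearby parameters
$(h,T)$ are related by diffeomorphisms that are $C^{1}$-close to the identity
and are translations near the ends. By the min-max principle the band edges are
continuous in $(h,T)$, and the range of $T-2h$ is compact.

Put $\mathcal{G}=\bigcap_{m}\mathcal{G}_{m}$. For $h\in\mathcal{G}$ and $T>2h$,
both the spectrum and its complement in $\R$ are unbounded above. Hence there
are infinitely many gaps.
\end{proof}

\begin{remark}
The cavern can be made the closure of a domain, as in \cite{CNP}. At each step,
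join every new body to the previous obstacle by one thin smooth tube, and use
as $\mathcal{B}_{m}\subset\mathcal{B}_{m-1}$ a thin connected neighbourhood of
an arc from $\theta_{m}$ to $\xi_{*}$. Arcs in $\R^{3}$ have zero capacity, so
the strict inequalities \eqref{mirror} persist.

The method does not give a cavern that is smooth everywhere, nor one that works
for every $h$. These two questions are left open.
\end{remark}

\begin{remark}
The arguments of \S\ref{sect3} apply without change when $S$ is the unit cube,
$\Sigma=\partial S$ and $\tau=0$. Then \eqref{mirror} is the usual
Dirichlet--Neumann bracketing of a gap. The induction above gives a compact set
$F$ of arbitrarily small diameter, formed by a point and a sequence of disjoint
balls, such that the Dirichlet Laplacian in $\R^{3}\setminus(F+\Z^{3})$ has
infinitely many gaps.
\end{remark}

\section{Construction of mirrors\label{sect3}}

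\subsection{Potentials, membranes and perforation.}

In this section all functions are real. Fix a closed cube $Q\subset B$ with
interior $Q^{\circ}$, and an open face $\Gamma$ of $Q$. The exterior
$G=S\setminus(F\cup Q)$ is a Lipschitz domain.

A \emph{medium} is a pair of Borel functions $\rho:Q\to[0,+\infty]$ and
$\beta:\Gamma\to[0,+\infty]$, a potential and a membrane. For a medium we
replace the form \eqref{form} by
\begin{equation}
a(u)+\int_{Q}\rho u^{2}dx+\int_{\Gamma}\beta u^{2}dS, \label{medium}
\end{equation}
defined on those $u\in H(F)$ for which it is finite (with $\infty\cdot0=0$).
This form is closed and semibounded, and its domain is compactly embedded in
$L^{2}(S)$. Robin and Dirichlet eigenvalues, and mirrors, are defined as
before. The medium $\rho=\beta=\infty$ is the solid cube.

We use a standard consequence of the min-max principle and Rellich's theorem.
Let $a_{i}$ and $a_{\infty}$ be forms of this type, extended by $+\infty$
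outside their domains. Suppose that
\begin{itemize}
\item[(a)] $\liminf a_{i}(u_{i})\geq a_{\infty}(u)$ whenever
$u_{i}\rightharpoonup u$ in $H^{1}(S)$;
\item[(b)] on a dense subspace of the domain of $a_{\infty}$ there are linear
maps $u\mapsto u_{i}$ with $u_{i}\rightharpoonup u$ and
$a_{i}(u_{i})\to a_{\infty}(u)$.
\end{itemize}
Then every eigenvalue converges. For a simple limit eigenvalue the normalized
eigenfunctions converge weakly in $H^{1}$, up to sign. This applies, in
particular, when $\rho$ and $\beta$ increase pointwise to a limit.

The next lemma is a case of the known approximation of potentials by small
holes, see Cioranescu and Murat \cite{CM} and Dal Maso and Mosco \cite{DM}. We
include the proof, following \cite{CM}.

\begin{lemma}\label{holes}
If a medium is a mirror at $\lambda_{1}$ and $\lambda_{2}$, then so is
$F\cup F'$ for some finite union $F'\subset B$ of disjoint closed balls.
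\end{lemma}

\begin{proof}
Only finitely many strict inequalities have to be preserved. By truncation we
may assume that $\rho$ and $\beta$ are bounded. Mollifying the measure
$\rho\,dx+\beta\,dS$ at a scale $\delta$ changes the form by
$O(\delta^{1/2})\|u\|_{H^{1}}^{2}$, by the trace inequality. So we may replace
the medium by a single nonnegative potential $\rho\in C_{c}^{\infty}(B)$.

Around each $x\in\delta\Z^{3}$ with $\rho(x)>0$, remove the closed ball of
radius $\delta^{3}\rho(x)/4\pi$. Let $\Psi_{\delta}$ be the continuous function
that vanishes on these holes, is harmonic between each hole and the concentric
sphere of radius $\delta/2$, and equals $1$ elsewhere. The explicit formula for
$\Psi_{\delta}$ shows that $0\leq\Psi_{\delta}\leq1$ and
$\Psi_{\delta}\rightharpoonup1$ in $H^{1}(S)$. It also shows that the flux of
$\Psi_{\delta}$ through each outer sphere is uniform and equals
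$\delta^{3}\rho(x)(1+O(\delta^{2}))$. The trace and Poincar\'e inequalities in
the cubes of the lattice then give
\[
(\nabla\Psi_{\delta},\nabla g)=\int\rho g\,dx+O(\delta)\|g\|_{H^{1}}
\]
for all $g$ vanishing on the holes. Let $f$ be smooth near the support of
$\rho$, and let $u_{\delta}\rightharpoonup u$ vanish on the holes. Then
\begin{align*}
(\nabla(\Psi_{\delta}f),\nabla u_{\delta})
&=(\Psi_{\delta}\nabla f,\nabla u_{\delta})
+(\nabla\Psi_{\delta},\nabla(fu_{\delta}))
-(\nabla\Psi_{\delta},u_{\delta}\nabla f)\\
&\longrightarrow(\nabla f,\nabla u)+\int\rho fu\,dx.
\end{align*}
The choice $u_{\delta}=\Psi_{\delta}f$ gives (b). To get (a), expand
$\|\nabla(u_{\delta}-\Psi_{\delta}f)\|^{2}\geq0$, let $\delta\to0$, and then
let $f\to u$. The term $\tau$ is weakly continuous and does not interfere.
\end{proof}

\subsection{The defect and the room for resonators.}

Call $\lambda$ \emph{regular} for a medium if it is neither a Robin nor a
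Dirichlet eigenvalue. Let $N^{R}(\lambda)$ and $N^{D}(\lambda)$ be the numbers
of these eigenvalues below $\lambda$, and define the \emph{defect}
\[
d(\lambda)=N^{R}(\lambda)-N^{D}(\lambda)\geq0.
\]
A medium is a mirror at $\lambda$ exactly when $\lambda$ is regular and
$d(\lambda)=0$.

Weyl's law states that both the Dirichlet and the Neumann counting functions of
the Lipschitz domain $G$ are $|G|\lambda^{3/2}/6\pi^{2}+o(\lambda^{3/2})$; see,
e.g., \cite{NS}. The form $\tau$ has rank at most $2J=O(E)$. Hence, for the
solid cube,
\begin{equation}
d(\lambda)=o(E^{3/2}),\qquad\lambda\in(E,E+1),\quad
\text{uniformly in }\kappa. \label{weyl}
\end{equation}

Put $\ell=6E^{-1/2}$ and consider an open box $Y$ of size
$2\ell\times\ell\times\ell$. Its first three Dirichlet eigenvalues are
\begin{equation}
\pi^{2}E/16,\qquad\pi^{2}E/12,\qquad17\pi^{2}E/144. \label{box}
\end{equation}
The second one is simple and less than $E$. Its eigenfunction is positive in
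one half of the box and negative in the other.

A \emph{site} is a relatively open set $U\subset Q^{\circ}\cup\Gamma$ that
meets $\Gamma$ and contains such a closed box $\overline{Y}\subset Q^{\circ}$,
with $(U\cap Q^{\circ})\setminus\overline{Y}$ connected. For large $E$ there
are at least $c_{Q}E^{3/2}$ disjoint sites, where $c_{Q}>0$. To see this, place
boxes in $Q^{\circ}$ along a lattice of step $3\ell$. Join each of them to
$\Gamma$ by a polygonal arc. In three dimensions the arcs can be chosen
disjoint and avoiding the other boxes. Thin neighbourhoods of the boxes with
their arcs are the sites.

\subsection{One resonator lowers the defect.}

\begin{lemma}\label{step}
Let $E\geq10$, and let a medium be solid on a site $U$, that is, $\rho=\infty$
on $U$ and $\beta=\infty$ on $\Gamma_{U}=U\cap\Gamma$. Let
$\lambda\neq\lambda^{*}$ be regular values in $(E,E+1)$ with $d(\lambda)>0$.
Then the medium can be changed inside $U$ so that $\lambda$ and $\lambda^{*}$
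remain regular, $d(\lambda)$ decreases by one, and $d(\lambda^{*})$ is
unchanged.
\end{lemma}

\begin{proof}
For functions on the outer side of $\Gamma$, we write $\partial$ for the normal
derivative directed out of $Q$. For functions on the inner side, we write
$\partial'$ for the normal derivative directed into $Q$.

\medskip\noindent\emph{Step 1: the choice of windows.}
Let $X$ be the domain of the form \eqref{medium}, and let $X_{0}\subset X$
consist of the functions vanishing on $\Sigma$. Let $q$ be this form minus
$\lambda(\cdot,\cdot)$. Since $\lambda$ is regular, $q$ defines isomorphisms
$X\to X^{*}$ and $X_{0}\to X_{0}^{*}$. Thus $X=X_{0}\oplus Z$, where $Z$ is the
$q$-orthogonal complement of $X_{0}$, and $q$ defines an isomorphism
$Z\to Z^{*}$. The negative index of $q$ on $Z$ equals $d(\lambda)>0$. So the
functionals $q(\psi,\cdot)$ with $\psi\in Z$ and $q(\psi,\psi)<0$ form a
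nonempty open subset of $Z^{*}$.

Every $u\in Z$ solves the Helmholtz equation in $G$ and vanishes on
$\Gamma_{U}$. By odd reflection and interior estimates, $u\mapsto\partial u(x)$
is an element of $Z^{*}$ that depends continuously on $x\in\Gamma_{U}$. These
functionals span a dense subspace of $Z^{*}$. Indeed, if $\partial u=0$ on
$\Gamma_{U}$, then $u=0$ in $G$ by unique continuation, and therefore
$u\in X_{0}\cap Z=\{0\}$.

Take a finite linear combination of these functionals in the above open set,
and replace each point mass by a narrow bump. We obtain
$b\in C_{c}^{\infty}(\Gamma_{U})$ and $\psi\in Z$ such that
\begin{equation}
\int_{\Gamma}b\,\partial u\,dS=q(\psi,u)\quad(u\in Z),\qquad q(\psi,\psi)<0.
\label{choice}
\end{equation}
The support of $b$ is a finite union of disjoint closed discs, the
\emph{windows}. Inside each window $b$ is either positive or negative, and we
call this the sign of the window.

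\medskip\noindent\emph{Step 2: a cavity whose eigenfunction has the signs of
$b$.}
Let $\phi_{0}$ be the second normalized eigenfunction of the box $Y\subset U$.
Let $y_{\pm}$ be the centre of the square face of the half where
$\pm\phi_{0}>0$. Let $\gamma_{\pm}$ be the union of the windows of sign $\pm$
and of polygonal arcs joining them to $y_{\pm}$ through
$(U\cap Q^{\circ})\setminus\overline{Y}$. The arcs arrive at $y_{\pm}$ along
the normal, and we arrange that $\gamma_{+}\cap\gamma_{-}=\varnothing$. If one
sign does not occur, the corresponding set is empty. For small $\delta$ put
\[
K_{\pm}=\{x\in Q^{\circ}:\operatorname{dist}(x,\gamma_{\pm})<\delta\},\qquad
K=Y\cup K_{+}\cup K_{-},
\]
so that $\overline{K}\subset U$. Let $\mathcal{D}$ be the space of functions in
$H^{1}(\R^{3})$ that vanish almost everywhere outside $K$.

As $\delta\to0$, the eigenvalues of the Dirichlet integral on $\mathcal{D}$
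converge monotonically to those of $Y$. By \eqref{box}, for small $\delta$ the
second eigenvalue $\nu$ is less than $E$, and its distance from the other
eigenvalues exceeds $1$. Its normalized eigenfunction $\phi$ tends to
$\phi_{0}$. We claim that, for small $\delta$,
\begin{equation}
\pm\partial'\phi>0\quad\text{on the closed windows of sign }\pm.
\label{signs}
\end{equation}

Fix a small $r>0$, and let $Y_{\pm}=\{x\in Y:|x-y_{\pm}|<r\}$. Near the closed
hemisphere bounding $Y_{\pm}$, the set $K$ coincides with $Y$ when $\delta$ is
small. So $\phi\to\phi_{0}$ in $C^{1}$ there, by odd reflection and interior
estimates. Since $\pm\phi_{0}$ has a positive inward derivative on the face, we
get $\pm\phi>0$ in $Y$ near this closed hemisphere.

The hemisphere separates $Y_{\pm}\cup K_{\pm}$ from the rest of $K$. Hence the
function $f$ equal to $\min(\pm\phi,0)$ in $Y_{\pm}\cup K_{\pm}$, and to zero
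elsewhere, belongs to $\mathcal{D}$. Testing the equation for $\phi$ with $f$
gives $\|\nabla f\|^{2}=\nu\|f\|^{2}$. For small $r$ and $\delta$ the set
$Y_{\pm}\cup K_{\pm}$ has small volume, so Sobolev's inequality forces $f=0$.
Thus $\pm\phi$ is nonnegative and superharmonic in this connected set, and
hence positive. Hopf's lemma now gives \eqref{signs}. From now on $\delta$ is
fixed.

The \emph{closed medium} is obtained from the given one by setting
$\rho=\lambda-\nu>0$ in $K$. As $\beta=\infty$ on $\Gamma_{U}$, its form domain
is $X\oplus\mathcal{D}$. Its Robin and Dirichlet spectra are the old ones,
together with the spectrum of $K$ shifted by $\lambda-\nu$. In both problems,
therefore, $\lambda$ is a simple eigenvalue and there is one new eigenvalue
below it. The value $\lambda^{*}$ is still regular and has the same defect.

\medskip\noindent\emph{Step 3: opening the windows.}
Let $b_{\rm out}$ and $b_{\rm in}$ be smooth extensions of $b$ into $G$ and
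into $K$, supported near the windows. We extend $q$ to $b_{\rm out}$ by
integrating over $G$. Since $\lambda$ is regular for the original medium, there
are unique
\[
v^{D}\in b_{\rm out}+X_{0},\quad v^{R}\in b_{\rm out}+X\qquad\text{with}\qquad
q(v^{D},X_{0})=0,\quad q(v^{R},X)=0.
\]
Their difference lies in $Z$. For $u\in Z$, Green's formula gives
\[
q(v^{R}-v^{D},u)=-q(b_{\rm out},u)=\int_{\Gamma}b\,\partial u\,dS.
\]
By \eqref{choice}, it follows that
\begin{equation}
v^{R}-v^{D}=\psi. \label{diff}
\end{equation}

Put $b_{0}=\int_{\Gamma}b\,\partial'\phi\,dS$, which is positive by
\eqref{signs}. For small $\ve>0$, let
$\phi_{\ve}\in\ve b_{\rm in}+\mathcal{D}$ be the weak solution of
\[
-\Delta\phi_{\ve}=(\nu-\ve b_{0})\phi_{\ve}\quad\text{in }K,
\]
with test functions from $\mathcal{D}$. Testing with $\phi$ gives
$-\ve b_{0}=-\ve b_{0}(\phi_{\ve},\phi)$, that is, $(\phi_{\ve},\phi)=1$. On
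the orthogonal complement of $\phi$ the problem is uniformly solvable. Thus
$\phi_{\ve}=\phi+O(\ve)$ in $H^{1}(K)$. By elliptic regularity the same holds
in $C^{1}$ near the windows. Consequently,
\[
g_{\ve}=\partial'\phi_{\ve}+\ve\,\partial v^{D}
\]
has the sign of $b$ on each window and is bounded away from zero there.

We now define the \emph{open medium} by
\[
\rho=\lambda-\nu+\ve b_{0}\ \text{ in }K,\qquad
\beta=\frac{g_{\ve}}{\ve b}\geq\frac{c}{\ve}\ \text{ where }b\neq0,
\]
leaving $\rho$ and $\beta$ unchanged elsewhere. Let $q_{\ve}$ be its form minus
$\lambda(\cdot,\cdot)$.

Let $w^{D}$ and $w^{R}$ be equal to $\phi_{\ve}$ in $K$, and to $\ve v^{D}$ and
$\ve v^{R}$, respectively, outside $K$. On $\Gamma_{U}$ their traces from both
sides equal $\ve b$, and
$\int\beta(\ve b)^{2}dS=\ve\int g_{\ve}b\,dS<\infty$. So both functions belong
to the new form domain. For every $u$ in this domain,
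\begin{align}
q_{\ve}(w^{D},u)&=0\qquad\text{if }u=0\text{ on }\Sigma,\label{wD}\\
q_{\ve}(w^{R},u)&=-\ve\int_{\{b\neq0\}}u\,\partial\psi\,dS.\label{wR}
\end{align}
To check this, split $u$ with a cut-off function. The part that vanishes near
the windows lies in $X\oplus\mathcal{D}$ and contributes zero. For the part
supported near the windows, apply Green's formula on both sides of $\Gamma$.
With $v=v^{D}$ or $v=v^{R}$, the volume integrals give
$-\int_{\{b\neq0\}}(\partial'\phi_{\ve}+\ve\,\partial v)u\,dS$, and the
membrane gives $\int_{\{b\neq0\}}g_{\ve}u\,dS$. It remains to use
\eqref{diff}.

\medskip\noindent\emph{Step 4: the two eigenvalues separate.}
Since $\beta\geq c/\ve$, conditions (a) and (b) hold, and all eigenvalues of
the open medium tend to those of the closed one as $\ve\to0$. In each of the
two problems exactly one eigenvalue tends to $\lambda$, and the others stay at
a fixed distance from $\lambda$. By \eqref{wD}, this Dirichlet eigenvalue is
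exactly $\lambda$. Denote the Robin one by $\mu_{\ve}$.

By \eqref{wR}, \eqref{choice} and the bound $\beta\geq c/\ve$,
\[
q_{\ve}(w^{R},w^{R})=-\ve^{2}q(\psi,\psi),\qquad
|q_{\ve}(w^{R},u)|\leq C\ve^{3/2}\|u\|_{\ve}.
\]
Here $\|u\|_{\ve}^{2}=q_{\ve}(u,u)+C_{0}\|u\|^{2}$. The constant $C_{0}$ is
independent of $\ve$ and is so large that
$\|u\|_{\ve}^{2}\geq\|u\|^{2}+\int_{\Gamma}\beta u^{2}dS$.

Expand $w^{R}=\sum t_{i}e_{i}$ in the orthonormal Robin eigenfunctions, with
eigenvalues $\mu_{i}$. The last estimate means that
\[
\sum_{i}\frac{(\mu_{i}-\lambda)^{2}}{\mu_{i}-\lambda+C_{0}}\,t_{i}^{2}
\leq C\ve^{3}.
\]
Hence the sum of $|\mu_{i}-\lambda|t_{i}^{2}$ over all eigenvalues other than
$\mu_{\ve}$ is $O(\ve^{3})$. If $t$ is the remaining coefficient, then
\[
(\mu_{\ve}-\lambda)t^{2}=-\ve^{2}q(\psi,\psi)+O(\ve^{3})>0
\]
for small $\ve$. Thus $\mu_{\ve}>\lambda$.

Fix such an $\ve$, small enough that $\lambda^{*}$ is regular with the old
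defect. Finally, decrease $\rho$ in $K$ by a very small constant. The function
$w^{D}$ does not vanish identically in $K$, so the Dirichlet eigenvalue at
$\lambda$ moves strictly below $\lambda$. No other eigenvalue reaches $\lambda$
or $\lambda^{*}$. Compared with the original medium, $N^{D}(\lambda)$ has
increased by two and $N^{R}(\lambda)$ by one.
\end{proof}

\subsection{Proof of Theorem \ref{mirrors}.}

By \eqref{weyl} we can take $E$ so large that, for every $\kappa$, the defects
of the solid cube at regular points of $(E,E+1)$ do not exceed
$\frac{1}{2}c_{Q}E^{3/2}$. Given $\kappa,I_{1},I_{2}$, choose distinct regular
values $\lambda_{1}\in I_{1}$ and $\lambda_{2}\in I_{2}$. Apply Lemma
\ref{step} first $d(\lambda_{1})$ times at $\lambda_{1}$ and then
$d(\lambda_{2})$ times at $\lambda_{2}$, each time on a new site. There are
enough sites for this. The resulting medium is a mirror at both energies, and
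Lemma \ref{holes} replaces it by finitely many balls. \qed

\section{Justification of the asymptotic formulas\label{sect4}}

\subsection{The boundary layer.}

We use projections onto capacitary potentials, in the spirit of
\cite{Co,AFHL}. Let $\mathcal{H}$ be the form domain on the unperturbed cell
for a given $\eta$, with the inner product $(\nabla u,\nabla v)$. Let
$\mathcal{H}^{h}\subset\mathcal{H}$ be the form domain on the perturbed cell,
and let $R_{h}$ be the orthogonal projection onto its orthogonal complement.
The estimates below are uniform in $\eta$.

\begin{lemma}\label{layer}
For $u,v\in\mathcal{H}$ in a bounded subset of $C^{2}$,
\[
\|R_{h}u\|=O(h^{5/2}),\qquad
(\nabla R_{h}u,\nabla R_{h}v)
=h^{3}P_{\theta}\,\partial_{n}u(\cO)\overline{\partial_{n}v(\cO)}+O(h^{4}).
\]
If $\partial_{n}u(\cO)=0$, then $\|\nabla R_{h}u\|=O(h^{5/2})$.
\end{lemma}

\begin{proof}
The odd extension of $W$ is harmonic for $|\xi|>1$ and has finite energy. Thus
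$W=O(|\xi|^{-2})$ and $\nabla W=O(|\xi|^{-3})$ at infinity. In particular, $W$
and $|\xi|\nabla W$ are square integrable.

Put $w_{h}=h\chi(x)W(\xi)$, where $\chi$ is a fixed cut-off function equal to
$1$ near $\cO$. On the support of $\nabla\chi$, the function $hW$ and its
gradient are $O(h^{3})$. In the coordinates $(n,s,z)$ the metric differs from
the Euclidean one by $O(r)$, where $r=|(n,s,z)|$, and
$\|r\nabla w_{h}\|=O(h^{5/2})$. Consequently,
\[
\|w_{h}\|=O(h^{5/2}),\qquad\|\nabla w_{h}\|^{2}=h^{3}P_{\theta}+O(h^{4}).
\]
The Euler equation for $W$, tested with $\chi f$, gives in the same way
$|(\nabla w_{h},\nabla f)|\leq Ch^{5/2}\|\nabla f\|$ for
$f\in\mathcal{H}^{h}$. This means that
$\|\nabla(w_{h}-R_{h}w_{h})\|=O(h^{5/2})$.

Let $\chi_{h}$ equal $1$ for $r\leq h$ and vanish for $r\geq2h$, with
$|\nabla\chi_{h}|\leq C/h$. Put $g=\chi_{h}(u-n\,\partial_{n}u(\cO))$. Taylor's
formula gives $\|\nabla g\|=O(h^{5/2})$. Moreover,
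$u-\partial_{n}u(\cO)w_{h}-g\in\mathcal{H}^{h}$. Applying $R_{h}$, we obtain
\[
\|\nabla(R_{h}u-\partial_{n}u(\cO)w_{h})\|=O(h^{5/2}).
\]
All the assertions follow from this and the Friedrichs inequality.
\end{proof}

\subsection{Clusters of eigenvalues.}

Take finitely many branches \eqref{branches}, with values $\lambda_{a}(\eta)$,
transversal indices $j(a)$ and eigenfunctions $u_{a}$. Put
\[
u_{a}^{h}=u_{a}-R_{h}u_{a}\in\mathcal{H}^{h},\qquad
C_{ab}=(\nabla R_{h}u_{a},\nabla R_{h}u_{b}),\qquad
\mathbf{c}=(c_{j(a)})_{a}.
\]
By Lemma \ref{layer}, $(C_{ab})=h^{3}\mathbf{c}\mathbf{c}^{\top}+O(h^{4})$.
Since $\lambda_{a}(u_{a},R_{h}u_{b})=C_{ab}$, we have
\begin{equation}
(\nabla u_{a}^{h},\nabla u_{b}^{h})=\lambda_{a}\delta_{ab}-C_{ab},\qquad
(u_{a}^{h},u_{b}^{h})
=\delta_{ab}-(\lambda_{a}^{-1}+\lambda_{b}^{-1})C_{ab}+O(h^{5}).
\label{gram}
\end{equation}
Taking the $p$ lowest branches and using the min-max principle, we recover the
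estimate of \cite{CNP}
\begin{equation}
\Lambda_{p}^{0}(\eta)\leq\Lambda_{p}^{h}(\eta)
\leq\Lambda_{p}^{0}(\eta)+C_{p}h^{3}. \label{rough}
\end{equation}

\begin{lemma}\label{cluster}
Take all the branches that pass through a point $(\eta_{0},\lambda)$. For
$\eta$ near $\eta_{0}$ and small $h$, the eigenvalues $\Lambda_{p}^{h}(\eta)$
close to $\lambda$ coincide with the eigenvalues of the matrix
\[
\operatorname{diag}(\lambda_{a}(\eta))+h^{3}\mathbf{c}\mathbf{c}^{\top}
\]
up to $O(h^{4}+h^{3}|\eta-\eta_{0}|)$. At $\eta=\eta_{0}$, all of them except
possibly the largest are $\lambda+O(h^{5})$.
\end{lemma}

\begin{proof}
By \eqref{rough}, these eigenvalues are as many as the branches, and they are
separated from the rest of the spectrum. Let $A$ be the operator on the
perturbed cell. For $f\in\mathcal{H}^{h}$,
\[
(\nabla u_{a}^{h},\nabla f)=(\nabla u_{a},\nabla f)
=\lambda_{a}(u_{a}^{h}+R_{h}u_{a},f).
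\]
So $u_{a}^{h}$ is in the domain of $A$, and
$\|(A-\lambda_{a})u_{a}^{h}\|=O(h^{5/2})$ by Lemma \ref{layer}. The component
of $u_{a}^{h}$ orthogonal to the spectral subspace of the cluster is therefore
$O(h^{5/2})$ in the graph norm. Projecting the $u_{a}^{h}$ onto that subspace
changes both matrices \eqref{gram} by $O(h^{5})$.

In the resulting basis the Gram matrix is $I+O(h^{3})$, and the form of
$A-\lambda$ has the entries
\[
(\lambda_{a}(\eta)-\lambda)\delta_{ab}+C_{ab}+O(h^{5}+h^{3}|\eta-\eta_{0}|).
\]
This proves the first assertion. By the last part of Lemma \ref{layer}, the
nonnegative form with the matrix $(C_{ab})$ is $O(h^{5})$ on a subspace of
codimension at most one. This proves the second.
\end{proof}

\subsection{The band edges.}

We prove parts (i)--(iii) of Theorem \ref{asym}. Fix $\lambda>M_{1}$. The
number of branches \eqref{branches} lying below $\lambda$ is a step function of
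$\eta$. Modulo $2\pi/T$, it jumps up at $\eta=-k_{j}$ and down at
$\eta=k_{j}$, $j\leq N$. Its mean is $\pi^{-1}T\sum_{j\leq N}k_{j}$. It is
therefore almost everywhere equal to a constant $p$ if and only if $\lambda$ is
resonant and $p=p(\lambda)$. By continuity, it is almost everywhere equal to
$p$ if and only if $\max\Upsilon_{p}^{0}\leq\lambda\leq\min\Upsilon_{p+1}^{0}$.

The cylinder has no gaps. So two consecutive bands of it either touch at a
resonant value or satisfy $\min\Upsilon_{p+1}^{0}<\max\Upsilon_{p}^{0}$. By
\eqref{rough} the latter inequality persists for small $h$. Only finitely many
$p$ have $\max\Upsilon_{p}^{0}<E$, and (i) follows.

Let $\lambda$ be resonant and $p=p(\lambda)$. Through a point
$(\eta_{0},\lambda)$ there pass $r$ ascending branches, $r$ descending ones,
and $r_{0}$ branches with a minimum at $\eta_{0}$. Exactly $p-r$ branches lie
below this point. Hence $\Lambda_{p+1}^{h}$ is the $(r+1)$-th of the $2r+r_{0}$
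eigenvalues in the cluster. If $\lambda$ is not simple, then $r+r_{0}\geq2$ at
some $\eta_{0}$. There $\Lambda_{p+1}^{h}$ is not the last eigenvalue in the
cluster, and Lemma \ref{cluster} gives
$\Lambda_{p+1}^{h}(\eta_{0})\leq\lambda+Ch^{5}$. Since
$\max\Upsilon_{p}^{h}\geq\lambda$ by \eqref{rough}, we obtain (iii).

Now let $\lambda$ be simple. By \eqref{rough}, the maximum of
$\Lambda_{p}^{h}$ is attained within $O(h^{3})$ of a crossing point
$\eta_{0}=k_{j}$, $j\leq N$. The minimum of $\Lambda_{p+1}^{h}$ is attained
either within $O(h^{3})$ of such a point or, if $\lambda=M_{N+1}$, within
$O(h^{3/2})$ of $\eta_{0}=0$. Near the latter point Lemma \ref{cluster} gives
\[
\Lambda_{p+1}^{h}(\eta)=\lambda+\eta^{2}+c_{N+1}^{2}h^{3}+O(h^{4}).
\]
Near a crossing point put $\eta=k_{j}+h^{3}t/2$ with bounded $t$. By the same
lemma, $\Lambda_{p}^{h}$ and $\Lambda_{p+1}^{h}$ equal
$\lambda+h^{3}\mu_{\mp}(t)+O(h^{4})$, where $\mu_{-}(t)\leq\mu_{+}(t)$ are the
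eigenvalues of
\[
\begin{pmatrix}x_{1}&c_{j}c_{j'}\\ c_{j}c_{j'}&x_{2}\end{pmatrix},\qquad
x_{1}=c_{j}^{2}+k_{j}t,\quad x_{2}=c_{j'}^{2}-k_{j'}t.
\]
The weighted mean $\bar{\mu}=(k_{j'}x_{1}+k_{j}x_{2})/(k_{j}+k_{j'})$ does not
depend on $t$ and lies between $\mu_{-}(t)$ and $\mu_{+}(t)$. The equation
$(x_{1}-\mu)(x_{2}-\mu)=c_{j}^{2}c_{j'}^{2}$ has a real solution $t$ exactly
when
\[
(k_{j}+k_{j'})\,|\mu-\bar{\mu}|\geq2c_{j}c_{j'}\sqrt{k_{j}k_{j'}}.
\]
Thus $\max\mu_{-}$ and $\min\mu_{+}$ are attained and equal the two fractions
in \eqref{alpha}. Taking the extrema over all the points $\eta_{0}$ proves
\eqref{edges}.

\subsection{Exceptional periods.}

It remains to prove (iv). If a threshold $\lambda=M_{j}$ is resonant, then
\eqref{pairs} restricts $T$ to a countable set. We exclude these periods.

Suppose next that, at a resonant $\lambda$, some involution satisfying
\eqref{pairs} has two different orbits $\{1,1'\}$ and $\{j,j'\}$. Then the
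ratio $(k_{1}+k_{1'})/(k_{j}+k_{j'})$ is rational. As an analytic function of
$\lambda$, this ratio is not constant, because $M_{1}$ is simple and the
functions $\sqrt{\lambda-M}$ with different $M$ are linearly independent. So
there are only countably many such $\lambda$ and, by \eqref{pairs}, only
countably many such $T$. We exclude them as well.

For the remaining periods every admissible involution has a single orbit.
Either $N=1$ and $Tk_{1}\in\pi\Z$, or $N=2$ and $T(k_{1}+k_{2})\in2\pi\Z$. In
the second case $e^{iTk_{1}}\neq e^{iTk_{2}}$, since otherwise both numbers
would be real and the identity would also satisfy \eqref{pairs}. These
resonances are therefore simple, and \eqref{alpha} gives the stated values of
$\alpha_{+}-\alpha_{-}$. This finishes the proof of Theorem \ref{asym}. \qed

\end{document}
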